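# Phylogenetic networks beyond level 2 from shortest and longest distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber, van Iersel, Janssen, Jones, Moulton and Murakami proved that unrooted binary level-2 networks are determined by their shortest and longest inter-leaf distances. We extend this theorem to level 3, and to a class of networks of unbounded level that contains all level-2 networks. In these classes every failure is caused by one of twenty explicit blobs, each incident with at most eight cut-edges. No finite list of exceptions exists for general level-4 networks.

## 1. Introduction

A *network* on a set $X$, $|X|\ge2$, is a finite simple connected graph whose degree-1 vertices (*leaves*) are the elements of $X$ and whose other vertices have degree 3. Isomorphisms of networks fix $X$ pointwise. A *blob* is a maximal 2-connected subgraph with at least three vertices. We keep the standing assumption of [1] that cut-edges induce distinct splits of $X$. Equivalently, every blob is incident with at least three cut-edges.

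A vertex of a blob is a *port* if it has degree 2 in the blob, and a *branch vertex* otherwise. The *level* of a blob is its cyclomatic number, so a blob of level $k$ has $2k-2$ branch vertices. A network is *level-$k$* if all its blobs have level at most $k$. We write $d(x,y)$ and $\ell(x,y)$ for the lengths of a shortest and a longest $x$–$y$ path.

### Previous results

Van Iersel, Moulton and Murakami [2] showed that level-1 networks are determined by $d$ on $X$, and level-2 networks by the multisets of all inter-leaf path lengths. Their level-3 counterexample uses blobs with only two cut-edges, which the standing assumption excludes.

Huber et al. proved that **level-2 networks are determined by $(d,\ell)$** [1, Theorem 3]. To my knowledge this is the best previous result on this problem. They also state that networks of any level with a leaf on every side of the generator are determined by $d$ [1, Theorem 1]. We comment on that statement below.

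### New results

Call a blob *sparse* if each branch vertex is adjacent to at most one other branch vertex. Call it *admissible* if it is sparse or has level at most 3. A network is sparse, or admissible, if all its blobs are. Sparse networks can have any level. They include all level-2 networks and all networks with a leaf on every generator side.

Suppressing the ports of a level-3 blob gives a 2-connected cubic multigraph on $\{1,2,3,4\}$, whose edges we call *sides*. It is either $K=K_4$ or the multigraph $Z$ with sides $12,12,23,34,34,14$. We write, for example, $K[12^2,13]$ for $K$ with two ports on side $12$, one on side $13$, and no others. A *hexagon* or *octagon* is a cycle of length 6 or 8 that alternates between ports and branch vertices.

The following eighteen blobs are **exceptional**.

- **(E1)** $K[12,13,14]$, $K[12,13,23]$, $K[12,23,34]$ and $Z[12,23,34]$.
- **(E2)** $K[12^n,34]$ and $Z[12^n,34]$ for $n=2,3,4$.
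- **(E3)** $K[12,13,14,23]$.
- **(E4)** $O_{01},O_{11},O_{02},O_{12},O_{22}$. The blob $O_{ij}$ is an octagon whose two pairs of opposite branch vertices are joined by *connectors* with $i$ and $j$ ports. A connector from $u$ to $v$ with 0, 1 or 2 ports is, respectively, an edge $uv$, a path $uxv$, or a 4-cycle $u'xv'y$ together with edges $uu'$ and $vv'$.
- **(E5)** $\Pi$ and $W$. The blob $\Pi$ consists of two hexagons joined by a perfect matching of their branch vertices. The blob $W$ consists of two octagons, with branch vertices $h_1,\dots,h_4$ and $k_1,\dots,k_4$ in cyclic order, joined by $h_1k_1,h_2k_2,h_3k_4,h_4k_3$.

Two further blobs, $K[12^2,13]$ and $Z[12,12,34]$, are **weak**.

An admissible network is *determined* if every admissible network with the same $d$ and $\ell$ on $X$ is isomorphic to it.

**Theorem 1.** *Let $N$ be an admissible network.*

*(a) If $N$ has no exceptional blob and at most one weak blob, then $N$ is determined.*

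*(b) If $N$ has an exceptional blob, then $N$ is not determined. The second network can be chosen of the same level, and sparse if $N$ is sparse.*

All twenty blobs have level at least 3, so part (a) contains [1, Theorem 3]. Reading off the list gives the following.

**Corollary 2.**

1. *A level-3 network is determined if each of its level-3 blobs has at least seven ports. Seven cannot be replaced by six.*
2. *A sparse network, of any level, is determined if and only if it contains none of the seven blobs in (E4) and (E5).*

The hypotheses on weak blobs and on the level cannot simply be dropped.

**Proposition 3.** *Some level-3 network whose only blobs are two weak blobs is not determined. For every $m\ge3$ there are two non-isomorphic level-4 networks with the same $(d,\ell)$, each having a single blob, with $m$ ports.*

We do not classify the networks with several weak blobs and no exceptional blob.

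Theorem 1(b) also shows that [1, Theorem 1] needs an exception. The blob $O_{11}$ with a leaf at each port is $K_4$ with one leaf on every side, and this network is not determined even by $(d,\ell)$.

The strategy of removing cherries and pendant blobs comes from [1, 2]. Step 1 of Section 3.2 adapts the triangle–star argument behind Whitney's line graph theorem [3]. The only external result we use is Menger's theorem.

## 2. Blobs

From now on, a blob is any simple 2-connected graph with degrees 2 and 3 and at least three ports. A *chain* is a component of the subgraph induced by the ports. It is *long* if it has at least two ports. For a branch vertex $v$, let $P(v)$ be its set of port neighbours. For distinct ports, write $x\approx y$ if they have a common branch neighbour.

**(F1)** A cycle with no branch vertex is the whole blob. No cycle has exactly one branch vertex, since that would be a cut vertex. So, unless the blob is a cycle, each chain is a path attached to two distinct branch vertices. Two chains *meet* if they share one of these vertices, and are *parallel* if they share both.

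**(F2)** By (F1), $x\approx y$ if and only if $d(x,y)=2$ and $x,y$ have no common port neighbour. Thus $d$ on the ports determines the chains and $\approx$.

**(F3)** A sparse blob with $c$ chains has at most $c$ branch vertices, because each branch vertex receives at least two of the $2c$ edges leaving chains. So an admissible blob with at most four chains has level at most 3. A non-sparse admissible blob has level 3 and at most four chains.

**(F4)** By 2-connectivity, every vertex $z$ lies on a path between any two distinct vertices $x,y$. Hence $\ell(x,y)\ge d(x,z)+d(z,y)$.

**(F5)** Ports on chains that do not meet are at distance at least 3. Equality holds exactly when they have adjacent branch neighbours.

Let $L$ be the graph whose vertices are the chains, with two chains adjacent when they meet. Table 1 lists all admissible blobs with at most four chains, other than cycles. Angle brackets list the non-empty sides, and $\Theta$ denotes a level-2 blob. In $Z$, two parallel sides cannot both be empty.

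**Table 1.**

| Row | $L$ | Shapes |
|---|---|---|
| 1 | one vertex | $K\langle12\rangle$ |
| 2 | one edge | $\Theta$, $K\langle12,13\rangle$ |
| 3 | two isolated vertices | $K\langle12,34\rangle$, $Z\langle12,34\rangle$ |
| 4 | triangle | $\Theta$, $K\langle12,13,14\rangle$, $K\langle12,13,23\rangle$ |
| 5 | three-vertex path | $K\langle12,23,34\rangle$, $Z\langle12,23,34\rangle$ |
| 6 | edge and isolated vertex | $Z\langle12,12,34\rangle$ |
| 7 | $K_4$ minus an edge | $K\langle12,13,14,23\rangle$ |
| 8 | triangle with pendant edge | $Z\langle12,12,23,34\rangle$ |
| 9 | 4-cycle | $K\langle12,23,34,14\rangle$, $Z\langle12,23,34,14\rangle$ |
| 10 | two disjoint edges | $Z\langle12,12,34,34\rangle$ |

The blobs in rows 9 and 10 are sparse. A blob in the table with at least two chains, all parallel, has level 2.

Table 2 lists the admissible blobs with three ports. The ports are named $a,b,c$ in order of appearance, reading side $ij$ from $i$ to $j$. The last column gives Hamiltonian paths that verify, up to symmetry, every entry $\ell=6$.

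**Table 2.** Entries refer to the pairs $ab,ac,bc$.

| Blob | $d$ | $\ell$ | Paths |
|---|---|---|---|
| triangle | 1,1,1 | 2,2,2 | |
| $\Theta$ with two chains | 1,2,2 | 4,4,4 | |
| $K_{2,3}$ | 2,2,2 | 4,4,4 | |
| $K[12^3]$ | 1,2,1 | 6,5,6 | $a1342cb$ |
| $K[12^2,13]$ | 1,2,3 | 6,6,6 | $a1c342b$, $ab2341c$, $ba1423c$ |
| $K[12^2,34]$ | 1,3,3 | 6,6,6 | $a13c42b$, $ab2314c$ |
| $Z[12^2,34]$ | 1,3,3 | 6,6,6 | $a14c32b$, $ab2143c$ |
| $K[12,13,14]$ | 2,2,2 | 6,6,6 | $a1c423b$ |
| $K[12,13,23]$ | 2,2,2 | 6,6,6 | $a1b342c$ |
| $K[12,23,34]$ | 2,3,2 | 6,6,6 | $a13c42b$, $a2b314c$ |
| $Z[12,23,34]$ | 2,3,2 | 6,6,6 | $a214c3b$, $a12b34c$ |
| $Z[12,12,34]$ | 2,3,3 | 6,6,6 | $a14c32b$, $a1b234c$ |

When we compare blobs $B$ and $B'$, the symbols $d,\ell$ refer to $B$ and $d',\ell'$ refer to $B'$.

## 3. Recovering a blob from its ports

**Proposition 4.** *Let $B,B'$ be admissible blobs with the same ports, one of which is $r$. Suppose $d=d'$ on all ports and $\ell=\ell'$ on the ports other than $r$. If $B$ is not exceptional, there is an isomorphism $B\to B'$ fixing every port.*

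The blobs have the same chains, the same relation $\approx$ and the same graph $L$. If one is a cycle, the claim is immediate. Assume neither is.

### 3.1. At least one blob is not sparse

By (F3), both blobs lie in the same one of rows 1–8 of Table 1.

Each end of a long chain has exactly one branch neighbour, so $\approx$ records which chain ends are attached there. Consequently, when $L$ is connected, the shape and the assignment of chains to sides determine the directions of the chains, up to a symmetry of the shape. This settles rows 1 and 8.

*Row 2.* Some chain is long. In $\Theta$ both its ends meet the other chain. In $K\langle12,13\rangle$ only one does.

*Row 3.* Suppose both chains are long. By (F5), all four pairs of ends of different chains are at distance 3 in $K$, and exactly two are in $Z$. These two pairs give the relative direction of the chains in $Z$. In $K$ the directions are immaterial.

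If the chains have $1$ and $n$ ports, the directions are immaterial and $n\ge5$, since $B$ is not exceptional. The ends of the long chain are then at distance 4 in $K$ and 3 in $Z$.

*Row 4.* If some chain is long, its two ends meet $(2,2)$, $(2,0)$ or $(1,1)$ other chains in the three respective shapes. Otherwise $B=K_{2,3}$, and the value of $\ell$ in Table 2 gives $B'=K_{2,3}$.

*Row 5.* The middle chain is known. Suppose an outer chain, say that on $34$, is long. Consider its port next to vertex 3 and the port on $12$ next to vertex 1. By (F5), they are at distance 3 in $K$ but not in $Z$.

Now suppose the outer chains are single ports, $x$ on $12$ and $z$ on $34$. Let the middle chain be $y_1,\dots,y_n$, from 2 to 3. Then $n\ge2$, since $B$ is not exceptional. If $n\ge3$, the distance from $x$ to $y_n$ is 3 in $K$ and 4 in $Z$.

If $n=2$, then $Z$ has the Hamiltonian path $y_1,y_2,3,z,4,1,2,x$. A Hamiltonian $y_1$–$x$ path in $K$ would have to begin $y_1,y_2,3,z,4$ and then use an edge $12$, which is absent. So $\ell(x,y_1)$ distinguishes the shapes. By symmetry so does $\ell(z,y_2)$, and one of these two pairs avoids $r$.

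*Row 6.* The relation $\approx$ gives the relative direction of the parallel chains. Fact (F5) gives their direction relative to the third chain.

*Row 7.* We need only decide which of the two chains of degree 2 in $L$ lies on $14$. Some chain is long, since $B$ is not (E3). A long chain on $14$ has an end meeting no other chain, whereas a long chain on $23$ does not. A long chain on $12$ or $13$ has an end meeting exactly one other chain, and that chain lies on $23$.

### 3.2. Both blobs are sparse

If one blob is $K_{2,3}$, then so is the other by (F3). Assume neither is. Each set $P(v)$ is a *pair* or a *triple*, and no triple occurs twice.

#### Step 1: the triples agree

Suppose $P(v)=\{x,y,z\}$ is a triple of one blob $C$ but not of the other blob $C'$. In $C'$, the three ports lie on a hexagon with branch vertices $v_{xy},v_{yz},v_{xz}$. This has two consequences:

- In $C$, the ports $x,y,z$ have second branch neighbours $v_x,v_y,v_z$.
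- Any other port that is $\approx$ to one of $x,y,z$ is $\approx$ to at least two of them.

The vertices $v_x,v_y,v_z$ are not all equal, since $C\ne K_{2,3}$. If $v_x=v_y\ne v_z$, then a second port neighbour of $v_z$ is also adjacent to $v_x$, which makes $v_z$ a cut vertex. So the three vertices are distinct.

Each has another port neighbour, and each such port joins two of them. After renaming, a port $w_1$ joins $v_x$ to $v_y$, and a port $w_2$ joins $v_x$ to $v_z$. If $v_y$ or $v_z$ has a third port neighbour, that port joins them and $C=O_{11}$. If they are adjacent, then $C=O_{01}$.

Otherwise $v_y,v_z$ have further branch neighbours $u,u'$, which are distinct by sparsity. In $C'$, the port $w_1$ is adjacent to $v_{xy}$, the port $w_2$ is adjacent to $v_{xz}$, and $w_1,w_2$ share a fourth branch vertex. No other port is $\approx$ to any of these five ports. Thus in $C'$ any other port is within distance 3 of $y$ if and only if it is within distance 3 of $z$. In $C$ this says that $P(u)=P(u')$, so $C=O_{12}$.

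In all three cases, $\{x,y,w_1\}$ is a triple of $C'$ but not of $C$. The same argument therefore shows that $C'$ is exceptional too. This contradicts the hypothesis on $B$.

#### Step 2: the pairs agree, with multiplicity

For a port $x$, the distances give the number $m(x)\le2$ of its branch neighbours. If $x$ lies in no triple, its pairs are the sets $\{x,y\}$ with $y\approx x$. Such a pair occurs twice exactly when $m(x)=2$ and $y$ is unique.

Suppose $x$ lies in exactly one triple $T$ and $m(x)=2$. If $x\approx w$ for some $w\notin T$, its pair is $\{x,w\}$. Otherwise call $x$ *enclosed*. Its pair then lies in $T$, and the other member of the pair is also enclosed. The third member of $T$ is not enclosed, because ports have degree 2. So the pair consists of the enclosed members of $T$.

We may therefore write $B=F+\mu$ and $B'=F+\mu'$. Here $F$ is a common graph with no edges between branch vertices, and $\mu,\mu'$ are perfect matchings on the branch vertices with $|P(v)|=2$. We write $\mu v$ for the partner of $v$ in $\mu$.

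#### Step 3: twins

Call distinct branch vertices $h,\tilde h$ *twins* if $P(h)=P(\tilde h)$. Twins are not matched to each other, since there are at least three ports. The set of ports at distance 3 from a member of $P(h)$ is

$$P(\mu h)\cup P(\mu\tilde h)=P(\mu'h)\cup P(\mu'\tilde h).$$

Suppose the multisets $\{P(\mu h),P(\mu\tilde h)\}$ and $\{P(\mu'h),P(\mu'\tilde h)\}$ differ. Then the union has three or four elements.

If it has three, they lie on a hexagon that is a component of $F$. In $B$, two of its branch vertices are matched to the twins. The matching edge at the third is then a cut-edge, which is impossible.

If it has four, they lie on an octagon that is a component of $F$. The twins are matched to opposite vertices $u,v$ in $B$, and to the other two branch vertices $u',v'$ in $B'$. If $u'v'\in\mu$, then $B=O_{02}$. Otherwise take $c\in P(\mu u')$. It is at distance 3 from both members of $P(u')$. In $B'$ it can reach the octagon only through $u$ or $v$, so it is at distance 2 from both of these. Hence it is at distance 3 from all four ports of the octagon. In $B$ this forces $c\in P(\mu v')$. Thus $P(\mu u')=P(\mu v')$ and $B=O_{22}$. Both outcomes are excluded.

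So the multisets agree for all twins. Exchanging two twins is an automorphism of $F$ that fixes the ports. After such exchanges, we may assume that **$\mu$ and $\mu'$ agree at every vertex that has a twin.**

#### Step 4: the remaining matching edges

Suppose $\mu\ne\mu'$. We show that $B$ is $\Pi$ or $W$, unless the following holds:

> **(∗)** $F$ is a 12-cycle alternating between ports and branch vertices, and neither matching joins consecutive branch vertices.

Call $v$ *moving* if $\mu v\ne\mu'v$. Moving vertices have no twins, and their partners are moving. Call a moving vertex $v$ *sliding* if $P(\mu v)\cap P(\mu'v)\ne\emptyset$. Write $u\simeq v$ if $u$ and $v$ are equal or adjacent.

Let $hk\in\mu\setminus\mu'$, with $P(h)=\{a,b\}$ and $P(k)=\{c,e\}$. Let $a^*,b^*$ be the neighbours of $a,b$ other than $h$. Let $c^*,e^*$ be the neighbours of $c,e$ other than $k$. The next four claims also hold with $B$ and $B'$ exchanged.

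**Claim 1.** *No member of $P(h)$ is equal or adjacent to a member of $P(k)$.*

Suppose $a\simeq c$. In $B$, every port within distance 3 of $a$ lies on the chain of $a$, $b$ or $e$. Both ports of $P(\mu'h)$ are within this distance. Since $\mu'h\notin\{h,k\}$, the chains of $b$ and $e$ must both end at $\mu'h$. The matching edge of $B$ at that vertex is then a cut-edge.

**Claim 2.** *For $x\in P(h)$ and $y\in P(k)$, either $\mu'h=y^*$, or $\mu'k=x^*$, or $x^*\simeq y^*$ in $B'$.*

We have $d'(x,y)\le3$. By Claim 1, these are the only ways to obtain so short a path. Note that the first alternative makes $h$ sliding and the second makes $k$ sliding.

**Claim 3.** *Suppose $e^*\simeq a^*$ and $e^*\simeq b^*$ in $B'$. Then, after possibly exchanging $a$ and $b$, we have $e^*b^*\in\mu'$, and $P(e^*)$ is $\{e,a\}$ or $\{e,a^*\}$.*

Let $S=\{h,k,a,b,e,a^*,b^*,e^*\}$. By Claim 1 and (F1), $c\notin S$.

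If $a^*=b^*$, this is a branch vertex by (F1). It has three port neighbours because $h$ has no twin, and the third is $e$ or $e^*$. Then $kc$ is the only edge of $B$ leaving $S$, which is impossible.

So $a^*\ne b^*$, and $e^*$ has three distinct neighbours in $B'$: the port $e$, one of $a,a^*$, and one of $b,b^*$. If all three are ports, then $kc$ is again the only edge of $B$ leaving $S$. By sparsity, exactly one is a branch vertex, and the claim follows.

**Claim 4.** *At least one of $h,k$ is sliding.*

Otherwise Claim 2 lets us apply Claim 3 to both $e$ and $c$. Since $k$ has no twin, the two conclusions give, up to symmetry, $a^*=e^*$, $b^*=c^*$ and $a^*b^*\in\mu'$. So $h,a^*,k,b^*$ lie on an octagon that is a component of $F$, and $\mu'h$ lies outside it.

Both ports of $P(\mu'h)$ are at distance 3 from $a$ and from $b$. In $B$ they must therefore be adjacent to both $\mu a^*$ and $\mu b^*$. These two vertices are then moving twins, a contradiction. This proves Claim 4.

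If some moving vertex is not sliding, choose the edge $hk$ so that this vertex is $k$. In all cases $h$ is now sliding, and we may assume that $k':=\mu'h=c^*$. Write $P(k')=\{c,g\}$, where $g\ne e$, and let $g^*$ be the other neighbour of $g$. Comparing the ports within distance 3 of $c$ in the two blobs shows that

$$P(\mu k')\text{ and }P(\mu'k)\text{ agree outside }\{a,b,e,e^*,g,g^*\}.\tag{1}$$

**Case A: $k$ is not sliding.** By Claims 2 and 3, we may assume that $e^*b^*\in\mu'$ and that $P(e^*)$ is $\{e,a\}$ or $\{e,a^*\}$. The set $P(\mu'k)$ avoids $a,b,c,e,e^*$, and by (F1) it is not $\{g,g^*\}$. So it contains a port $z\notin\{g,g^*\}$. By (1), $z\in P(\mu k')$.

If $a^*$ is a branch vertex, then $P(a^*)=\{a,e\}$. Hence $\mu k'\ne a^*$. Claim 2 for the edge $hk'$ and the ports $a,g$ gives $a^*\simeq g^*$ in $B$. Since $g$ is adjacent to none of $a,a^*,e,e^*$, this forces $a^*=e^*$ and $g^*=\mu e^*$.

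Claim 2 for $b,g$ now gives $b^*=g^*$ or $\mu k'=b^*$. If $b^*=g^*$, then $F$ has a cycle component with the five branch vertices $h,e^*,k,k',b^*$. The matching edge of $B$ at $k'$ is then a cut-edge. So $\mu k'=b^*$ and $P(b^*)=\{b,z\}$.

By (1), $P(\mu'k)=\{g,z\}$, so $\mu'k=g^*$. Thus (∗) holds, with the branch vertices in the cyclic order $g^*,k',k,e^*,h,b^*$.

**Case B: every moving vertex is sliding.** We may assume that $\mu'k=a^*$. Write $P(a^*)=\{a,p\}$, where $p\ne b$, and let $p^*$ be the other neighbour of $p$. Since $k'$ is sliding, $\mu k'$ is $b^*$ or $a^*$.

*Case B1: $\mu k'=b^*$.* Write $P(b^*)=\{b,z\}$. If $z\ne p$, then (1) and Claim 1 give $z\in\{e,e^*\}$ and $p\in\{g,g^*\}$. So $F$ has a cycle component with the five branch vertices $h,b^*,k,k',a^*$, and the matching edge of $B$ at $a^*$ is a cut-edge.

Hence $z=p$, and $h,a^*,b^*$ lie on a hexagon that is a component of $F$. Claim 2 for $b,e$ gives $b^*e^*\in\mu'$. Since $b^*$ is sliding, $g\in P(e^*)$. So $k,k',e^*$ lie on a second hexagon, and $B=\Pi$.

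*Case B2: $\mu k'=a^*$.* Now $hk,a^*k'\in\mu$ and $hk',a^*k\in\mu'$. By Claim 1, neither of $b,p$ is equal or adjacent to either of $e,g$. Claim 2 for these four edges gives

$$b^*\simeq e^*,\ \ p^*\simeq g^*\ \text{ in }B';\qquad b^*\simeq g^*,\ \ p^*\simeq e^*\ \text{ in }B.\tag{2}$$

Suppose $b^*$ is a port, with neighbours $b$ and $t$. Then $t\in\{e,e^*\}\cap\{g,g^*\}$. The choice $t=e$ would give $g=e^*=b^*$, making $g$ adjacent to $b$. Similarly $t\ne g$. So $t=e^*=g^*$, with neighbours $b^*,e,g$. Now $p^*\simeq t$ forces $p=b^*$. But $p$ is adjacent to $a^*\notin\{b,t\}$, a contradiction. By symmetry, all of $b^*,p^*,e^*,g^*$ are branch vertices.

Suppose one relation in (2) is an equality, say $b^*=e^*$. If this vertex also equalled $g^*$ or $p^*$, it would have three port neighbours, and (2) would fail for the remaining vertex. So $g^*=p^*=\mu b^*$. Then (∗) holds, with cyclic order $h,a^*,p^*,k',k,b^*$.

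Otherwise all four relations in (2) are matching edges. If $b^*=p^*$, then $e^*=g^*$ and $B=\Pi$. If $b^*\ne p^*$, the four vertices are moving and hence sliding. So $b^*,p^*$ share a port, and so do $e^*,g^*$. This gives two octagons, with branch vertices $h,a^*,p^*,b^*$ and $k,k',g^*,e^*$, and $B=W$.

#### Step 5: the 12-cycle

Assume (∗). Let the branch vertices be $v_j$, $j\in\mathbb Z_6$, with the port $x_j$ between $v_j$ and $v_{j+1}$. There are four possible matchings. One consists of the three long diagonals. For each $i$ modulo 3, another consists of $v_iv_{i+2}$, $v_{i+3}v_{i+5}$ and $v_{i+1}v_{i+4}$.

A Hamiltonian $x_j$–$x_{j+2}$ path uses both edges at every other port, and exactly one matching edge. It exists if and only if $v_jv_{j+2}$ or $v_{j+1}v_{j+3}$ is a matching edge. This never happens for the first matching. For the others it happens exactly when $j\equiv i$ or $j\equiv i-1\pmod3$.

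One of the pairs $\{x_j,x_{j+2}\}$ and $\{x_{j+3},x_{j+5}\}$ avoids $r$. So the known values of $\ell$ determine the matching, and $\mu=\mu'$. This proves Proposition 4. ∎

## 4. Locating the exit of a pendant blob

The leaf distances of a network give the distances to the exit port of a pendant blob only up to an additive constant. Moreover, the corresponding blob in a second network could have several exits. This section treats both difficulties.

Throughout the section, $B$ is an admissible blob with ports $A\sqcup\{r\}$, and $B'$ is an admissible blob with ports $A\sqcup R$, where $R\ne\emptyset$. Put $f(a)=d(a,r)\ge1$. We assume that $d=d'$ and $\ell=\ell'$ on $A$, and that there are integers $\delta_s\ge1$ with

$$d'(a,s)=f(a)+\delta_s\qquad(a\in A,\ s\in R).\tag{3}$$

In particular, each chain of $B'$ lies in $A$ or in $R$.

**Lemma 5.** *If both neighbours $a,b$ of $r$ in $B$ are ports, then $a\approx b$ in $B'$.*

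*Proof.* By (F4) and (3), $\ell(a,b)\ge4$. So $B$ is not a cycle of length 3 or 4. Hence $d(a,b)=2$, and $a,b$ have no common neighbour in $A$. Their common neighbour in $B'$ is not in $R$ either. ∎

**Lemma 6.** *If $|R|=1$, then $|A|=2$.*

*Proof.* Suppose $|A|\ge3$. Write $R=\{s\}$ and $\delta=\delta_s$. The neighbours $h,k$ of $s$ are branch vertices. Put $S_i=\{a\in A:d'(a,s)=i\}$.

If $S_2\ne\emptyset$, then $\delta=1$. In that case $S_2$ and $S_3$ consist of the ports at distance 1 and 2 from $r$ in $B$. In particular $|S_2|\le2$.

We will also use the following count. If $B'$ has level 3 and has a Hamiltonian path with both ends in $A$, then $B$ has at least as many vertices as $B'$. So $B$ cannot have level at most 2.

**Case 1: $S_2=\emptyset$.** Both $h$ and $k$ have two branch neighbours. So $B'$ has shape $K\langle12,34\rangle$, $Z\langle12,34\rangle$ or $Z\langle12,12,34\rangle$, with $s$ alone on $34$. Every end of a chain in $A$ lies in $S_3$, so $\delta\le2$. Some chain $a_1,\dots,a_n$ in $A$ is long.

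If $\delta=2$, both ends of this chain are adjacent to $r$, and $B$ is a cycle. If $\delta=1$, then $\{r\}$ is a chain of $B$ parallel to it. By (F2), any second chain in $A$ is parallel to it as well. So $B$ has level at most 2.

However, $B'$ has a Hamiltonian path with both ends in $A$. If $A$ is one chain, take $a_1,1,4,s,3,2,a_n,\dots,a_2$. If there is a second chain $b_1,\dots,b_m$, take $a_n,\dots,a_1,1,4,s,3,2,b_m,\dots,b_1$. This is a contradiction.

**Case 2: $S_2=\{a,b\}$.** Every port in $S_3$ is adjacent to $a$ or $b$. By Lemma 5, $a$ and $b$ have a common branch neighbour $w$ in $B'$.

Suppose $w\notin\{h,k\}$. Then $a,b$ have no neighbours in $A$, so $S_3=\emptyset$. A shortest path in $B'-w$ from $s$ to $A\setminus\{a,b\}$ has at least three interior vertices. All are branch vertices, and only one is in $\{h,k\}$. So $B'$ is not sparse and has at least five branch vertices, contrary to admissibility.

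We may thus assume $w=h$. The vertex $k$ is not adjacent to both $a$ and $b$, since $B'\ne K_{2,3}$.

Suppose $k$ is adjacent to one of them, say $a$. Its third neighbour $g$ is a branch vertex. Every port neighbour of $g$ lies in $S_2\cup S_3$, and hence on the chain of $b$, which starts at $h$. So $|P(g)|\le1$ and $B'$ has level 3. The chains $\{a\}$ and $\{s\}$ are parallel, so its multigraph is $Z$. The other pair of parallel sides carries a port adjacent to $g$ that is not on the chain of $b$, a contradiction.

So $k$ has two branch neighbours $g_1,g_2\ne h$, and $B'$ has level 3 with multigraph $K$. Ports adjacent to $g_1$ or $g_2$ lie in $S_2\cup S_3$. Hence the side $g_1g_2$ is empty, and the chains of $a$ and $b$, on $hg_1$ and $hg_2$, have at most two ports each. In $B$ these chains are joined through $r$, so $B$ is $K[12^5]$ or $K[12^4]$.

In the first case, the far ends of the two chains are at distance 4 in $B$ and 3 in $B'$. In the second, let the long chain be $a,a'$. Then $a,a',g_1,g_2,k,s,h,b$ is a Hamiltonian path of $B'$. But $B$ has the same number of vertices and no Hamiltonian $a$–$b$ path, because the only neighbours of $r$ are $a$ and $b$. Both cases are impossible.

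**Case 3: $S_2=\{a\}$.** Say $a$ is adjacent to $h$, and let $a=a_1,\dots,a_n$ be its chain in $B'$. In $B$, the chain $r,a_1,\dots,a_n$ runs from a branch vertex $z$ to a branch vertex $z'$. Every port of $S_3$ outside this chain is adjacent to $z$.

Suppose $a$ is also adjacent to $k$. The third neighbours of $h$ and $k$ are two further branch vertices, distinct by 2-connectivity. Their port neighbours lie in $S_3$, and so are adjacent to $z$ in $B$. There are therefore at most two such ports, and no two lie on one chain. Whether $B'$ is sparse or has level 3, this and $|A|\ge3$ force $B'=Z[12,12,34,34]$.

Write $A=\{a,c,e\}$. All three chains of $B$ end at $z$, and $d(a,c)=3$, so $B=K[12^2,13,14]$. The path $c,1,r,a,2,3,4,e$ gives $\ell(c,e)=7$. But $\ell'(c,e)\le6$, because a $c$–$e$ path cannot contain both $a$ and $s$.

So $a$ is not adjacent to $k$. Then $k$ has two branch neighbours and $B'$ has level 3. Name the other branch vertices $g_1,g_2$ so that the chain of $a$ joins $h$ to $g_2$. There are two configurations:

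- the multigraph is $Z$, and $kh,kg_1$ are edges;
- the multigraph is $K$, and $kg_1,kg_2,hg_1$ are edges.

All other chains in $A$ join $g_1$ to $g_2$, and there is at least one. For $Z$ this holds because $B'$ is simple. For $K$ we would otherwise have $B=K[12^{n+1}]$ with $n\ge3$, so that $f(a_n)\ge3\ge d'(a_n,s)$, contrary to (3).

On each such chain, the port next to $g_1$ lies in $S_3$, and the port next to $g_2$ is $\approx a_n$. In $B$ these ports are adjacent to $z$ and $z'$ respectively. So all chains of $B$ are parallel, and $B$ has level 2.

Again $B'$ has a Hamiltonian path with both ends in $A$. For $K$, take $a_1,\dots,a_n,g_2,k,s,h,g_1$ and continue along the remaining chain. For $Z$, take $a_n,\dots,a_1,h,s,k,g_1$, cross one side to $g_2$, and return along the other, chosen to be non-empty. This is the final contradiction. ∎

**Lemma 7.** *It is impossible that $|R|\ge2$ and*

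$$d'(s,t)\le\delta_s+\delta_t-2\quad\text{for all distinct }s,t\in R.\tag{4}$$

*Proof.* By Menger's theorem, $B'$ has two disjoint paths $Q_i$ from $a_i\in A$ to $s_i\in R$, $i=1,2$, with no interior ports. By admissibility they have at most four interior vertices in total. Hence

$$f(a_1)+f(a_2)+\delta_{s_1}+\delta_{s_2}\le|Q_1|+|Q_2|\le6.\tag{5}$$

By (4), $\delta_{s_1}+\delta_{s_2}\ge3$. So $f$ takes the value 1.

**Case 1: $\delta_s\ge2$ for all $s\in R$.** Equality holds throughout (5). Thus $a_1,a_2$ are the neighbours of $r$ in $B$, and $Q_i=a_ih_ik_is_i$. The sets $A$ and $R$ are at distance at least 3. So a port adjacent to $h_i$ lies in $A$. It is within distance 3 of $s_i$, so it is $a_1$ or $a_2$.

We claim that $a_1h_1a_2h_2$ is a 4-cycle. If $B'$ is sparse, this holds because $|P(h_i)|=2$. Otherwise $h_1,h_2,k_1,k_2$ are all the branch vertices. No port of $A$ is adjacent to $k_i$, so every chain in $A$ joins $h_1$ to $h_2$ and has its ends in $\{a_1,a_2\}$. By Lemma 5, $a_1$ and $a_2$ are not the two ends of one chain. The claim follows.

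Suppose $A$ has a third member $a$. In $B$ we have $d(a,a_i)=f(a)-1$ for some $i$. In $B'$, an $a$–$a_i$ path enters the 4-cycle through some $k_j$. Hence $d'(a,s_j)<f(a)$, contrary to (3).

So $A=\{a_1,a_2\}$, and $B$ has at most seven vertices. An $a_1$–$a_2$ path through $r$ has length 2, so $\ell(a_1,a_2)\le5$. But (F4) gives $\ell'(a_1,a_2)\ge6$.

**Case 2: $\delta_x=1$ for some $x\in R$.** By (3) and (4),

$$d'(a,y)\ge d'(a,x)+d'(x,y)\ge3\qquad(a\in A,\ y\in R\setminus\{x\}).\tag{6}$$

Let $U$ and $V$ be the sets of branch vertices adjacent to $A$ and to $R\setminus\{x\}$ respectively. They are disjoint, with $|U|\ge2$ and $V\ne\emptyset$. Since $f$ takes the value 1, the port $x$ has a neighbour $u\in U$.

We first find an edge between $U$ and $V$. A shortest path in $B'-x$ from $A$ to $R\setminus\{x\}$ contains one if $B'$ is sparse, or if $U\cup V$ contains every branch vertex. In the remaining case there are four branch vertices, $|U|=2$ and $V=\{k\}$. Then $R$ is a single chain from $u$ to $k$. So $k$ has two branch neighbours, and one of them lies in $U$.

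Let $k\in V$ be adjacent to a vertex of $U$. By (6), every $y\in R\setminus\{x\}$ adjacent to $k$ is also adjacent to $x$. So $u,x,y,k$ is a path, and $P(k)=\{y\}$. Hence $B'$ is not sparse and has level 3. A further chain in $R$ would require five branch vertices, so $R=\{x,y\}$. By (6) again,

$$\text{every port of $A$ adjacent to a neighbour of $k$ is adjacent to $u$.}\tag{7}$$

If $k$ is adjacent to $u$, the multigraph is $Z$, and a port on the other pair of parallel sides violates (7). So the multigraph is $K$, and $k$ is adjacent to the other two branch vertices $g,h$. By (7), $A$ consists of a single port $a$ on $uh$ and a single port $b$ on $ug$. The path $a,u,x,y,k,h,g,b$ has length 7. But $B$ has three ports, and so at most seven vertices. ∎

## 5. Proof of Theorem 1(a)

Contracting the blobs of a network gives a tree with leaf set $X$ and no vertex of degree 2. A cut-edge is *non-trivial* if it is not incident with a leaf. A blob is *pendant* if exactly one of its cut-edges is non-trivial. Its *leaf set* consists of the leaves adjacent to it, and we name the corresponding ports after these leaves. A *cherry* is a pair of leaves at distance 2. If there is no cherry, each side of a non-trivial cut-edge contains a pendant blob.

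**Lemma 8.** *Admissible networks $N,N'$ without cherries and with the same $(d,\ell)$ on $X$ have the same leaf sets of pendant blobs.*

*Proof.* Suppose not. Choose a smallest set $A$ that is such a leaf set in just one network, say $N$. Let $B$ be its blob and $r$ the remaining port. Both $A$ and $X\setminus A$ have at least two elements.

No side of a non-trivial cut-edge of $N'$ has all its leaves in $A$. Otherwise that side contains a pendant blob whose leaf set is a proper subset of $A$. This subset is not the leaf set of a pendant blob of $N$, contrary to minimality.

Suppose a non-trivial cut-edge of $N'$ separates $a,a'\in A$. Choose $x,x'\notin A$ on their respective sides. The cut-edge of $N$ at $r$ gives

$$d(a,a')+d(x,x')<d(a,x)+d(a',x'),$$

and the cut-edge of $N'$ gives the reverse strict inequality. So there is no such edge. As there are no cherries, all leaves of $A$ are adjacent to one blob $B'$ of $N'$. Its ports are $A\sqcup R$, and $|R|\ge2$ by the choice of $A$.

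For each $s\in R$, choose a leaf $x_s$ beyond the cut-edge at $s$, and put

$$\delta_s=d_N(r,x_s)-d_{N'}(s,x_s).$$

Computing the distance from the leaf $a$ to $x_s$ in both networks gives (3). For $s\ne t$ we have

$$d_{N'}(s,x_s)+d'(s,t)+d_{N'}(t,x_t)=d_N(x_s,x_t)\le d_N(r,x_s)+d_N(r,x_t)-2,$$

which gives (4). Finally, (3), the triangle inequality and (4) give $\delta_t\le\delta_s+d'(s,t)\le2\delta_s+\delta_t-2$, so $\delta_s\ge1$. This contradicts Lemma 7. ∎

Let $N$ satisfy the hypotheses of Theorem 1(a), and let $N'$ be admissible with the same $(d,\ell)$. We use induction on $|X|$. If $|X|=2$, both networks are a single edge.

If there is a cherry, it is a cherry of both networks. Delete its two leaves and make their neighbour a new leaf. Both distances to the new leaf are one less than those to either deleted leaf, so induction applies. Assume from now on that there is no cherry.

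If $N$ has no non-trivial cut-edge, then neither has $N'$, by Lemma 8. Each is then a single blob with its leaves, and Proposition 4 applies.

Otherwise $N$ has at least two pendant blobs. Choose one, $B$, that is not weak, with ports $A\sqcup\{r\}$. By Lemma 8, $N'$ has a pendant blob $B'$ with the same leaf set, and we also call its remaining port $r$. Comparing distances to a leaf outside $A$ gives integers $\delta,\lambda$ with

$$d'(a,r)=d(a,r)+\delta,\qquad \ell'(a,r)=\ell(a,r)+\lambda\qquad(a\in A).$$

We claim that $\delta=0$. If $|A|\ge3$, this follows from Lemma 6, with the blobs exchanged when $\delta<0$.

If $A=\{a,b\}$, then $B$ is one of the first four blobs in Table 2. The value $\ell(a,b)$ shows that $B'$ has the same level. The sums of the three shortest distances in the two blobs differ by $2\delta$. These sums are 3 at level 1, and 5 or 6 at level 2, so $\delta=0$ at these levels. If $B=K[12^3]$, then $\ell(a,b)=5$ or $\ell(a,r)\ne\ell(b,r)$. The same holds in $B'$, so $B'=K[12^3]$, and again $\delta=0$.

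Proposition 4 now gives an isomorphism $B\to B'$ fixing all ports. In each network, replace the blob and its leaves by a new leaf $r$. For $x\notin A$ and any $a\in A$, the new distances are

$$d_N(a,x)-1-d_B(a,r)\quad\text{and}\quad\ell_N(a,x)-1-\ell_B(a,r).$$

They agree in the two networks. The reduced networks are isomorphic by induction, and hence so are $N$ and $N'$. ∎

## 6. The exceptions are necessary

A *mate* of a blob is a blob with the same ports and the same $(d,\ell)$ on them, but with no isomorphism to it that fixes all ports.

A path between leaves crosses each blob in at most one port-to-port segment. So replacing a blob by a mate preserves $(d,\ell)$ on $X$. The resulting network is not isomorphic to the original, because an isomorphism fixing $X$ must preserve every cut-edge and every port.

**Proof of Theorem 1(b).** We give a mate of the same level for each exceptional blob. The mates of the sparse ones are relabellings, and so are sparse.

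*(E1).* These form two pairs of mates by Table 2.

*(E2).* Let the ports be $a_1,\dots,a_n$ on $12$ and $c$ on $34$. For $n\le4$ and $i\ne j$, both blobs satisfy

$$d(a_i,a_j)=|i-j|,\qquad \ell(a_i,a_j)=n+5-|i-j|,$$

$$d(a_i,c)=2+\min(i,n+1-i),\qquad \ell(a_i,c)=4+\max(i,n+1-i).$$

The longest paths use $1,4,c,3,2$ in the first line, and $1,3,2,4,c$ (in $K$) or $1,2,3,4,c$ (in $Z$), or their mirror images, in the second.

*(E3).* Write $x_{ij}$ for the port on $ij$. The paths

$$x_{12},1,x_{13},3,x_{23},2,4,x_{14}\quad\text{and}\quad x_{12},2,4,x_{14},1,x_{13},3,x_{23}$$

are Hamiltonian. By symmetry, each of $x_{14},x_{23}$ has $(d,\ell)=(2,7)$ to each of $x_{12},x_{13}$. Exchanging the labels $x_{14}$ and $x_{23}$ therefore preserves the distances. It changes which three ports have a common neighbour, so it gives a mate.

*(E4).* The automorphisms fixing all connector ports act transitively on the four octagon ports, and hence on their two opposite pairs. Consecutive octagon ports have $d=2$ and $\ell=t+t'+4$, where $t,t'\in\{1,2,4\}$ are the lengths of the paths through the two connectors. Indeed, a longest path uses both connectors and one other octagon port. So rotating the four octagon labels by one step preserves $(d,\ell)$. It changes which pairs of labels flank the ends of a connector containing a port, so it gives a mate.

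*(E5).* In $\Pi$, any two ports on different hexagons have adjacent branch neighbours. So they have $d=3$, and going around both hexagons gives $\ell=11$. All pairs within a hexagon are equivalent by symmetry. Thus exchanging two labels on one hexagon preserves $(d,\ell)$.

In $W$, let $b$ be the port between $k_2,k_3$ and $b'$ the port between $k_4,k_1$. The permutations

$$(h_1h_2)(h_3h_4)(k_1k_2)(k_3k_4)\quad\text{and}\quad(h_1h_4)(h_2h_3)(k_1k_3)(k_2k_4)$$

induce automorphisms that exchange $b$ and $b'$. Every other port is fixed by one of them. Thus exchanging the labels $b,b'$ preserves $(d,\ell)$.

In both $\Pi$ and $W$, an automorphism fixing all ports of one of the two cycles is the identity. So these relabellings are mates. ∎

**Proof of Proposition 3.** Use the port names of Table 2. Both weak blobs have $d(b,c)=3$ and all longest distances equal to 6. The pair $(d(a,b),d(a,c))$ is $(1,2)$ in one and $(2,3)$ in the other. Join their ports $a$ by an edge, and attach leaves to the other four ports. Exchanging the two $b$-labels and the two $c$-labels preserves all distances and gives a non-isomorphic network.

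For level 4, take the mates $K[12,13,14]$ and $K[12,13,23]$. In each, join $a$ to $b$ through a chain of $m-1$ new ports. Attach leaves to these ports and to $c$. Each result has a single blob, of level 4, with $m$ ports. A path between leaves meets the original three-port blob in at most one segment, whose ends lie in $\{a,b,c\}$. So the two networks have the same $(d,\ell)$. Only the first contains a triangle. ∎
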